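\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newenvironment{pf}{\par\noindent{\bf Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deciding Whether a Polygonal Chain in Space\\ Can Be Straightened Is PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of straightening a polygonal chain while keeping its links rigid and avoiding self-intersection. This is always possible in the plane and in four or more dimensions, but in three dimensions a chain can be locked. Biedl et al.\ asked for the complexity of recognizing locked chains, and Arkin, Fekete, and Mitchell asked whether the problem is NP-hard.

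We show that it is PSPACE-complete, even for polynomially bounded integer coordinates. It is also PSPACE-complete to decide whether a closed chain can be made convex, even if the chain is known to be unknotted.

The result for open chains continues to hold if only one joint may move at a time. In that model, some chains with $n$ links can be straightened, but only with $2^{n^{\Omega(1)}}$ moves.
\end{abstract}

\section{Introduction}

Think of a wire as a sequence of rigid links connected by universal joints. The basic algorithmic question about such a wire is this: {\em Given its shape in three-dimensional space, can it be made straight without ever passing through itself?} Since motions can be reversed, this also asks whether an arbitrarily versatile machine could bend the shape from straight stock. If the answer is no, the chain is called {\em locked}. We show that recognizing locked chains is PSPACE-complete.

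The obstacle to a hardness proof is that every subchain of a straightenable chain is straightenable. A reduction therefore cannot use even one permanently locked gadget. Its parts must hold together during a long computation, and forever if the computation rejects, yet all of them must come apart if it accepts.

Our chain resembles a piece of knitting. Its first and last links are two needles. The rest runs back and forth between the needles and, on each visit, winds twice around a needle in a tiny coil. The coils act as the sliders of a mechanism. The needles hold the mechanism together, and the mechanism keeps the needles from being pulled out until it reaches an accepting state. Once the needles are out, the whole chain unravels.

\subsection{Motivation and Related Work}

Every simple chain in the plane can be straightened, by the carpenter's rule theorem of Connelly, Demaine, and Rote~\cite{cdr} and Streinu~\cite{streinu}. Cocan and O'Rourke~\cite{co} proved the same in dimension four and above. In dimension three, Cantarella and Johnston~\cite{cj} and Biedl et al.~\cite{biedl} found a locked chain with five links, known as the ``knitting needles.'' They also found unknotted polygons that cannot be convexified. The book of Demaine and O'Rourke~\cite{do} surveys the area.

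The first open problem in the conference version of~\cite{biedl} is to determine the complexity of deciding whether an open or closed chain in three dimensions is locked. Arkin, Fekete, and Mitchell~\cite{afm} came to the question from the manufacture of wires and tubes. They proved weak NP-hardness for planar chains under restricted bending operations, and asked, as their Problem~(2), whether straightening in three dimensions is NP-hard.

The closest earlier result is due to Alt, Knauer, Rote, and Whitesides~\cite{akrw}. They showed that it is PSPACE-complete to decide whether a chain in space, or a tree in the plane, can be moved from one given configuration to a second given configuration. This continues work of Reif~\cite{reif} and of Hopcroft, Joseph, and Whitesides~\cite{hjw} on simulating computations by mechanisms. It does not settle the straightening problem, because a reduction that chooses both configurations may work entirely among locked ones. To our knowledge, not even NP-hardness was known for straightening.

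We borrow several ideas. A frame that opens only after a key has been extracted is the plan of the reductions in~\cite{afm}. Long end links that trap the rest of a chain come from~\cite{biedl,cj}. From~\cite{biedl} we also take the methods of picking a chain up into a vertical ray and of doubling links to obtain an unknotted polygon. Placing the bars of a planar linkage in parallel layers is a classical way to keep them from colliding.

\subsection{Summary of Results}

\begin{description}
\item[(1)] Deciding whether an open chain in $\R^3$ can be straightened is PSPACE-complete (Theorems~\ref{th:open} and~\ref{th:pspace}). Hardness holds in the strong sense, that is, for integer coordinates bounded by a polynomial in the number of links.

\item[(2)] The same is true for deciding whether a closed chain in $\R^3$ can be convexified, even for unknotted chains (Theorems~\ref{th:closed} and~\ref{th:pspace}). By contrast, if the links may change their lengths, the problem becomes unknot recognition, which is in NP~\cite{hlp}.

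\item[(3)] Straightening remains PSPACE-complete if joints move one at a time, and a straightenable chain with $n$ links may need $2^{n^{\Omega(1)}}$ such moves (Corollary~\ref{cor:moves}).
\end{description}

\section{Preliminaries}

A {\em chain} $P=(b_0,\ldots,b_n)$ in $\R^3$ consists of the {\em links} $b_{i-1}b_i$. It is {\em closed} if $b_n$ is identified with $b_0$, and {\em open} otherwise. It is {\em simple} if adjacent links share only their common endpoint and all other pairs of links are disjoint. (This is called strongly simple in~\cite{afm}.) A {\em motion} is a continuous family of simple chains with the same link lengths.

The {\sc Straightening} problem is: {\em Given a simple open chain with rational coordinates, is there a motion that takes it to a line segment?} The {\sc Convexification} problem asks whether a simple closed chain can be moved to a planar convex polygon, where angles equal to $\pi$ are allowed.

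We reduce from the following problem, {\sc Flip}. An instance consists of a 3-CNF formula $\Phi$, a satisfying assignment $\sigma_0$, and a variable $\omega$ that is false in $\sigma_0$. The question is whether $\omega$ can be made true by flipping one variable at a time while keeping $\Phi$ satisfied. We may assume that each clause has exactly three literals, possibly repeated, and that no clause contains a literal and its negation.

\begin{fact}\label{fact:flip}
{\sc Flip} is PSPACE-hard. For infinitely many $k$, some yes-instance of size $k$ requires $2^{k^{\Omega(1)}}$ flips.
\end{fact}

Gopalan, Kolaitis, Maneva, and Papadimitriou~\cite{gkmp} prove both statements for the problem of reaching a given satisfying assignment $\sigma_1$ from $\sigma_0$. To obtain our version, add a new variable $\omega$ and a clause $\neg\omega\vee\lambda$ for each literal $\lambda$ that is true in $\sigma_1$.

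We also need a standard topological fact: two curves that must cross when seen from above cannot exchange ``over'' and ``under'' without meeting. Write points of $\R\times(0,1]\times\R$ as $(\theta,r,\xi)$. A {\em crossing} of curves $\alpha$ and $\beta$ is a pair of points, one on each curve, with the same $\theta$ and the same $r$.

\begin{lem}\label{le:cross}
Let $\alpha,\beta:[0,1]\to\R\times(0,1]\times\R$ be curves that vary continuously with a time $\tau\in[0,1]$. Suppose that at all times they have $r=1$ exactly at their endpoints, and that
\[
\theta_\alpha(0)<\theta_\beta(0)<\theta_\alpha(1)<\theta_\beta(1).
\]
If $\xi_\alpha<\xi_\beta$ at every crossing at time $0$, and $\xi_\alpha>\xi_\beta$ at every crossing at time $1$, then the curves intersect at some time.
\end{lem}

\begin{pf}
Consider the map $\Gamma(\mu,\nu,\tau)=\alpha_\tau(\mu)-\beta_\tau(\nu)$ on the unit cube, and let $E_\tau(\mu,\nu)$ consist of its first two coordinates. On the boundary of the unit square, the second coordinate of $E_\tau$ vanishes only at the corners, where it changes sign. The first coordinate is positive at the corner $(1,0)$ and negative at the other three. So $E_\tau$ has no zero on this boundary and has winding number $\pm1$ about the origin.

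Deform $\Gamma$ by first moving its third coordinate linearly to $2\tau-1$, and then moving $E_\tau$ to $E_0$ through the intermediate times. By the hypotheses, no zero appears on the boundary of the cube. The resulting map $(E_0,2\tau-1)$ has degree $\pm1$ about the origin. Hence so does $\Gamma$, and $\Gamma$ has a zero.
\end{pf}

\section{Hardness Results}

\subsection{Open Chains}

\begin{thm}\label{th:open}
{\sc Straightening} is PSPACE-hard, even if all coordinates are integers bounded by a polynomial in the number of links.
\end{thm}

The proof fills this subsection. We turn an instance of {\sc Flip} into a system of inequalities, the system into a planar mechanism, and the mechanism into a chain $P$. We then show that $P$ can be straightened for a yes-instance, and that it cannot even be made planar for a no-instance.

\subsubsection*{The inequalities}

We use real unknowns $t_1,\ldots,t_m\in[-5,5]$. There is one unknown $t_\lambda$ for each of the two literals of each variable, with $t_1=t_\omega$, and there are three consecutive unknowns for each clause. Put $t_0=0$ and $X_i=20i+t_i$. Every constraint will have the form
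\begin{equation}\label{eq:constraint}
(X_v-F)^2-(X_u-F)^2\le K,
\end{equation}
with $u\ne v$ and with integers $F,K$ of magnitude $O(m)$.

For an even integer $\kappa$, the choice $F=10(u+v)+\kappa/2$, $K=0$ gives
\[
(X_v-X_u)(t_u+t_v-\kappa)\le0.
\]
The first factor has the sign of $v-u$ and absolute value at least $10$. By ordering $u$ and $v$ suitably, we can thus express both $t_u+t_v\le\kappa$ and $t_u+t_v\ge\kappa$. For each $i\ge1$ and each literal $\lambda$ we impose
\begin{equation}\label{eq:basic}
-4\le t_i+t_0\le4,\qquad t_\lambda+t_{\neg\lambda}=0.
\end{equation}
For each clause $\lambda_1\vee\lambda_2\vee\lambda_3$, with unknowns $(p,\eta,q)=(t_{i-1},t_i,t_{i+1})$, we impose
\begin{gather}
p+t_{\lambda_1}\ge-2,\quad p+t_{\neg\lambda_2}\le2,\quad
q+t_{\lambda_2}\ge-2,\quad q+t_{\neg\lambda_3}\le2,\label{eq:clause}\\
(\eta+20)^2-p^2\le393,\qquad(\eta-20)^2-q^2\le393.\label{eq:ring}
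\end{gather}
The last two have the form (\ref{eq:constraint}) with $v=i$, $u=i\mp1$, and $F=20u$. There are $O(m)$ constraints in all.

A {\em solution} is a point $t\in[-5,5]^m$ that satisfies all constraints. A {\em near-solution} is a point of $[-5,5]^m$ that satisfies them with each $K$ replaced by $K+1/10$. Let $\Sigma(t)$ be the set of assignments in which every literal $\lambda$ with $t_\lambda>1/2$ is true.

Define an initial point $t^0$ as follows. Let $t_\lambda=2$ if $\lambda$ is true in $\sigma_0$, and $t_\lambda=-2$ otherwise. We say that a clause {\em points to} $\lambda_1$, $\lambda_2$, or $\lambda_3$ if $(p,q)$ is $(-4,0)$, $(4,0)$, or $(0,4)$, respectively. Let each clause point to a true literal, and set $\eta=(p^2-q^2)/80$.

\begin{lem}\label{le:system}
{\rm(a)} The point $t^0$ is a solution. For a yes-instance, a path of solutions leads from $t^0$ to a solution with $t_1=2$.

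{\rm(b)} If $t$ is a near-solution, then $|t_i|\le4.01$ for all $i$, and $\Sigma(t)$ is a nonempty subcube consisting of satisfying assignments. If $t'$ is another near-solution with $\|t-t'\|_\infty\le1/2$, then $\Sigma(t)\cap\Sigma(t')\ne\emptyset$.
\end{lem}

\begin{pf}
(a) We keep $t_\lambda=-t_{\neg\lambda}\in[-2,2]$, $p^2+q^2=16$, and $\eta=(p^2-q^2)/80$. Then (\ref{eq:basic}) holds, and both left sides in (\ref{eq:ring}) equal $392+\eta^2<393$. If a clause points to a literal of value $2$, then (\ref{eq:clause}) holds regardless of the other literals. If two literals of a clause have value $2$, then (\ref{eq:clause}) holds along the arc of the circle that joins their two pointer positions and avoids the third.

Consider a flip between two satisfying assignments. Each clause has a literal that is true in both. Turn each pointer to such a literal, and then change the two unknowns of the flipped variable linearly. Repeating this for every flip gives the path.

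(b) A near-solution satisfies (\ref{eq:basic}) and (\ref{eq:clause}) with error at most $1/100$. Adding the inequalities (\ref{eq:ring}) gives $p^2+q^2\ge13.8$, so $|p|>2.6$ or $|q|>2.6$. By (\ref{eq:clause}) and (\ref{eq:basic}), some literal of the clause then has value greater than $1/2$. Finally, $t_\lambda>1/2$ implies $t_{\neg\lambda}<-0.49$ and $t'_{\neg\lambda}<1/2$, so the requirements that define $\Sigma(t)$ and $\Sigma(t')$ are consistent.
\end{pf}

\subsubsection*{The mechanism}

Let $\rho=m^{-\gamma}$ and $\eps=\rho^5$, where $\gamma$ is a large integer constant. We write $O^*(f)$ for a quantity of absolute value at most $m^Cf$, where $C$ is an absolute constant independent of $\gamma$. We choose $\gamma$ last, so that in each of the finitely many comparisons below, a term $O^*(\rho^a)$ is negligible against any lower power of $\rho$.

Put $c=3/5$ and $s=4/5$. The {\em rails} $R_1$ and $R_2$ are the rays from the origin of the horizontal plane in the directions $(1,0)$ and $(c,s)$. They bound a convex wedge $W$. The {\em outer} side of a rail is the side away from $W$. The points with coordinates $x$ on $R_1$ and $y$ on $R_2$ have squared distance
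\[
Q(x,y)=x^2+y^2-2cxy=(x-cy)^2+s^2y^2=(y-cx)^2+s^2x^2 .
\]
A {\em slider} is a point on a rail. Sliders on different rails may be joined by a {\em bar}, which is a single link, or by a {\em cable}, which consists of two links of equal length. The length of a bar is the initial distance between its sliders. We ignore collisions for now. The mechanism has the following parts.

\begin{description}
\item[Frame.] There are sliders at $599,600,601$ on $R_1$ and at $997,998,999$ on $R_2$, joined by all nine bars. The slider at $600$ is also called {\em hub} $0$.

\item[Hubs.] For $1\le i\le m$, hub $i$ lies on $R_1$ at $x_i=600+\rho^2X_i$. Initially $t=t^0$.

\item[Handles.] For $1\le i\le m$, handle $i$ starts at $1020+(i-1)\rho$ on $R_2$. A bar joins it to hub $i$.

\item[Probes.] For the $k$th constraint (\ref{eq:constraint}), probe $k$ starts at $(600+\rho^2F+k\rho^3)/c$ on $R_2$. A bar, whose length we call $\ell_k$, joins it to hub $u$. A cable joins it to hub $v$. The square of the cable's total length is
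\[
\ell_k^2+\rho^4(K+1/20)+O^*(\eps).
\]

\item[Gates.] Gate 1 joins handle 1 to a point $G_1$ of $R_1$, whose coordinate $g_1$ is initially $606$. Gate 2 joins hub 1 to a point $G_2$ of $R_2$, whose coordinate $g_2$ is initially $390$. We do not count $G_1$ and $G_2$ as sliders. Gate $i$ consists of two links, the shorter one at $G_i$, and is initially straight. This determines the sum $d_i'$ of the two lengths. Their difference is
\[
d_1=s(1020+3\rho^2/55)+O^*(\eps),\qquad d_2=s(600+21\rho^2)+O^*(\eps).
\]
\end{description}

Gate $i$ can span exactly the distances in $[d_i,d_i']$. Up to $O^*(\rho^2)$, these intervals are $[816,\sqrt{816^2+6^2}]$ and $[480,\sqrt{480^2+30^2}]$. In particular, both short links have length less than $1$.

\begin{lem}\label{le:mech}
Let $t\in[-5,5]^m$. Place hubs $1,\ldots,m$ according to $t$, the frame sliders within $O^*(\eps)$ of their initial positions, and the other sliders within $1$ of theirs. Suppose that the sliders of each bar are at the correct distance up to $O^*(\eps)$.

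{\rm(a)} Each probe is within $O^*(\rho^4)$, and each handle within $O^*(\rho^2)$, of its initial position. Handle $1$ is at $1020+\rho^2(t_1+2)/55+O^*(\rho^4)$.

{\rm(b)} If $t$ is a solution, then each cable is longer than the distance between its sliders. If no such distance exceeds the length of its cable by more than $O^*(\eps)$, then $t$ is a near-solution.

{\rm(c)} Let $t_1\le3/4$. If $g_1\in\{605,612\}$, then the distance between the ends of gate $1$ misses the interval $[d_1,d_1']$ by $\Omega(\rho^2)$. The same holds for gate $2$ and $[d_2,d_2']$ if $g_2\in\{360,391\}$.
\end{lem}

\begin{pf}
(a) A slider joined to a hub at $x$ by a bar of length $\ell$ has coordinate $y=f(x)+O^*(\eps)$, where
\[
f(x)=cx+\sqrt{\ell^2-s^2x^2},\qquad f'(x)=\frac{cf(x)-x}{f(x)-cx}.
\]
Near $x=600$, both $f'$ and $f''$ are bounded by absolute constants. At the initial position, $f'$ is $O^*(\rho^2)$ for a probe and $1/55+O^*(\rho^2)$ for handle 1. Each hub is displaced by $O(\rho^2)$, and hub 1 by exactly $\rho^2(t_1+2)$. Taylor's formula gives (a).

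(b) By (a), probe $k$ satisfies $cy=600+\rho^2F+O^*(\rho^3)$. Hence
\begin{align*}
Q(x_v,y)&=Q(x_u,y)+(x_v-cy)^2-(x_u-cy)^2\\
&=\ell_k^2+\rho^4\bigl((X_v-F)^2-(X_u-F)^2\bigr)+O^*(\rho^5).
\end{align*}
Both statements follow by comparing this with the squared length of the cable.

(c) At $g_1=605$ or $g_2=391$, the distance exceeds $d_i'$ by at least a positive constant. At $g_1=612$, it is $sy+O^*(\rho^4)$, where $y$ is the coordinate of handle 1. By (a), this is at most $d_1-s\rho^2/220+O^*(\rho^4)$. At $g_2=360$, it is $sx_1+O^*(\rho^4)\le d_2-s\rho^2/4+O^*(\rho^4)$.
\end{pf}

Every solution $t$ gives an exact placement of the sliders, bars, and cables, depending continuously on $t$. The frame is fixed, each handle and probe is at $f(x)$, and each cable bends to a fixed side. In this placement, distinct sliders are at least $\rho^3$ apart. The joint of a cable is within $O^*(\rho^2)$ of the midpoint of its ends, so it lies in the interior of $W$.

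The tolerances $O^*(\eps)$ in the lengths allow rational initial coordinates. The joint of a cable with ends $U,V$ has the form $(U+V)/2+\nu(V-U)^\perp$, and the joint of a gate has the form $U+\nu(V-U)$. In each case we take the value of $\nu$ for the nominal length and round it to a multiple of $\eps$.

Finally, we give each slider $S$ a {\em partner} $S^*$, joined to it by a bar that is not close to perpendicular to the rail of $S$. Precisely, their initial coordinates $\xi$ and $\xi^*$ must satisfy
\begin{equation}\label{eq:oblique}
|\xi-c\,\xi^*|\ge1/2 .
\end{equation}
For a frame slider on $R_1$, take the slider at $997$. For hub $i\ge1$, take handle $i$. For a slider on $R_2$, any of its bars will do.

\subsubsection*{The chain}

The sliders, bars, and cables form a bipartite graph. It is connected, because (\ref{eq:basic}) links every hub to hub 0. Choose a walk $S_1,\ldots,S_N$ in this graph from handle 1 to hub 1, with $N=O(m)$, that uses every edge and contains the consecutive triple $S,S^*,S$ for every slider $S$.

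Let {\em piece} $0$ be gate 1, let piece $j$ be a copy of the edge $S_jS_{j+1}$ for $0<j<N$, and let piece $N$ be gate 2. Raise piece $j$ to height $(j+1)\eps$.

For $1\le j\le N$, we connect piece $j-1$ to piece $j$ by {\em coil} $j$. Use local coordinates $(a,w,z)$ with origin $S_j$ and unit $\eps$, where $a$ increases along the rail, $w$ is perpendicular to the rail and increases towards its outer side, and $z$ is the height. Put $L=N+1$ and $D=20L^2$. The vertices of coil $j$ are, in order,
\[
\begin{array}{lll}
(0,0,j), & (a_j,D,j), & (a_j+1,D+1,-1),\\
(a_j+2,D-1,-1), & (a_j+3,D,1), & (a_j+4,D+1,-1),\\
(a_j+5,D-1,-1), & (a_j+6,D,j+1), & (0,0,j+1).
\end{array}
\]
The first and last links of the coil are horizontal; we call them its {\em leads}. The other six form its {\em spiral}, which winds twice around the line $w=D$, $z=0$.

The coils at a slider $S$ receive distinct offsets $a_j\in\{20L,40L,\ldots,20NL\}$. We fix one occurrence of the triple $S,S^*,S$ in the walk, and give its two coils at $S$ the smallest and the largest of the offsets used at $S$.

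{\em Needle} 1 is the interval $[g_1-15,g_1]$ of $R_1$, and needle 2 is the interval $[g_2,g_2+664]$ of $R_2$, each shifted by $D\eps$ to the outer side of its rail, at height $0$. Initially, each needle passes through all spirals on its rail. The end of needle $i$ with coordinate $g_i$ is its {\em base}, and the other end is its {\em tip}. One link, {\em riser} $i$, joins the base to the raised end $G_i$ of gate $i$. The chain $P$ runs from the first tip to the second:
\begin{center}
needle 1, riser 1, piece 0, coil 1, piece 1, \ldots, coil $N$, piece $N$, riser 2, needle 2.
\end{center}
It has $n=\Theta(m)$ links and can be computed in polynomial time. Its coordinates are bounded by a constant and have a common denominator of size $O(\eps^{-2})$. After scaling, they are polynomially bounded integers. We continue to work with the unscaled chain.

\subsubsection*{Straightening the chain for a yes-instance}

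The description of $P$ applies to the placement given by any solution $t$, together with any $g_1\in[605,619]$ and $g_2\in[329,391]$ for which each gate $i$ spans a distance in $(d_i,d_i']$. We call the resulting configurations {\em standard}. They all have the same link lengths, since coils, risers, and needles are only translated. The {\em shadow} of a set is its projection to the horizontal plane.

\begin{lem}\label{le:simple}
Every standard configuration is simple.
\end{lem}

\begin{pf}
The pieces are simple and lie at different heights. Apart from their ends, bars and cables have their shadows in the interior of $W$, while coils and risers lie on the outer sides of their rails. Measured along $R_1$, gate 1 and riser 1 have coordinates at least $604$. Measured along $R_2$, gate 2 and riser 2 have coordinates at most $392$. So gate $i$ and riser $i$ avoid the coils on $R_i$. Also, gate $i$ stays on the inner side of the other rail, except at its slider, and riser $i$ reaches the height of its gate only at its end. The needles lie below all pieces, miss the coils, and meet the risers only at the bases.

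It remains to compare coils with each other. A single coil is simple, because $a$ increases strictly along its first seven links, which reach the height of the eighth only at their common vertex. Coils have size $O^*(\eps)$, so coils at different sliders are disjoint.

Let $\Delta_j$ be the horizontal disk with center $(a_j,D)$ and radius $L+8$, in local coordinates. It contains the shadow of spiral $j$ and is disjoint from $W$. The shadow of another coil $k$ at the same slider lies within distance $7$ of the line through $(0,0)$ and $(a_k,D)$. The distance of this line from $(a_j,D)$ is
\[
\frac{|a_j-a_k|\,D}{\sqrt{D^2+a_k^2}}\ \ge\ \frac{20L}{\sqrt2}\ >\ L+15 .
\]
So the shadow of coil $k$ misses $\Delta_j$. Finally, $|j-k|\ge2$ because the graph is bipartite, so the four leads of the two coils have different heights.
\end{pf}

\begin{lem}\label{le:yes}
For a yes-instance, $P$ can be straightened.
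\end{lem}

\begin{pf}
We first withdraw the needles, using standard configurations only. Move $g_1$ to $609$ and $g_2$ to $375$, bending each gate to a fixed side. Each gate now spans a distance that lies inside its interval by a constant margin. Hence we can move the sliders along the path of Lemma~\ref{le:system}(a) until $t_1=2$.

By Lemma~\ref{le:mech}(a), the distance from handle 1 to $R_1$ now exceeds $d_1$. The distance $s(600+22\rho^2)$ from hub 1 to $R_2$ exceeds $d_2$. We can therefore increase $g_1$ and decrease $g_2$ until both gates are straight again. This happens at $g_1=618+O^*(\rho^2)$ and $g_2=330+O^*(\rho^2)$. The tips are then near $603$ and $994$, so both needles have left all coils.

Now we pick up the links $b_{i-1}b_i$ in the order $i=n,\ldots,1$. Before step $i$, the part of the chain after $b_i$, its {\em tail}, is a vertical segment rising from $b_i$. Turn the link upwards about $b_{i-1}$, in its vertical half-plane, until it points straight up, and translate the tail along with $b_i$. No link is vertical before its step, so the link and the tail never overlap. We check that they avoid the fixed part $b_0,\ldots,b_{i-1}$, except at $b_{i-1}$.

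\begin{description}
\item[(a)] Suppose the link belongs to a piece, or is a lead, riser 1, or needle 1. Then it does not descend, and $b_{i-1}$ is a highest point of the fixed part. Once the step has begun, all moving points are strictly higher.

\item[(b)] Suppose the link belongs to spiral $j$. Its length is at most $L+2$, so the shadow of the moving part stays in $\Delta_j$. The only fixed points whose shadows lie in $\Delta_j$ belong to earlier links of coil $j$. Apart from $b_{i-1}$, they have a smaller coordinate $a$ than $b_{i-1}$, and no moving point does.

\item[(c)] Suppose the link is needle 2 or riser 2. The shadow of the moving part stays in the shadow of needle 2, or in an outward perpendicular to $R_2$ at $G_2$ of length $O^*(\eps)$, respectively. The only fixed point with its shadow there is $b_{i-1}$.
\end{description}
After the last step, the chain is a vertical segment.
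\end{pf}

\subsubsection*{Arbitrary motions}

For the converse we must control every motion of $P$. The needles are free to move relative to each other, and nothing attaches a coil to its needle. We show that as long as the chain roughly resembles the mechanism, it is forced to resemble it much more closely. By continuity, it can then never depart from the mechanism until the gates open.

Let $\Lambda_1$ and $\Lambda_2$ be the lines through the needles, oriented initially like the rails. Let $c'$ be the cosine of the angle between them and $h$ their distance. While they are not parallel, we measure coordinates on both from the feet of their common perpendicular. Points with coordinates $x$ and $y$ then have squared distance
\[
Q'(x,y)=x^2+y^2-2c'xy+h^2 .
\]
We view the chain in the right-handed coordinate system in which the foot on $\Lambda_1$ is the origin and the lines have directions $(1,0,0)$ and $(c',\sqrt{1-c'^2},0)$. This system varies continuously, and initially it differs from the original one by a translation of length $O^*(\eps)$. We regard the rails, the wedge, and the initial slider positions as fixed in it.

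Let $\xi_j$ be the coordinate of the orthogonal projection of the first vertex of coil $j$ onto the line of its needle. For each slider, select one of its coils and call that value $\xi_j$ the coordinate of the slider. The hub coordinates define $t_1,\ldots,t_m$ through $x_i=600+\rho^2(20i+t_i)$. Let $g_i$ now be the coordinate of the base of needle $i$. A configuration is {\em tame} if
\begin{description}
\item[(T1)] $|c'-c|\le\rho$ and $h\le\rho$;
\item[(T2)] the first vertex of each coil is within $\rho$ of the initial position of its slider;
\item[(T3)] $|t_i|\le5$ for all $i$;
\item[(T4)] $605\le g_1\le612$ and $360\le g_2\le391$.
\end{description}
Initially all these inequalities are strict, and $t=t^0+O^*(\rho^3)$, so $\Sigma(t)=\{\sigma_0\}$.

\begin{lem}\label{le:tame}
Suppose that a motion starting at $P$ is tame during $[0,T]$. Then at time $T$ the chain is not planar, $t$ is a near-solution, and {\rm(T1)--(T3)} hold strictly. If $t_1\le3/4$, then {\rm(T4)} holds strictly as well.
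\end{lem}

\begin{pf}
We proceed by four claims. The {\em arms} of a coil are the links just before and just after it.

\begin{claim}\label{cl:near}
Throughout $[0,T]$, each coil lies within $O^*(\eps)$ of the line $\Lambda$ of its needle, and the chain is not planar.
\end{claim}

\begin{pf}
Use cylindrical coordinates $(\theta,r,\xi)$ about $\Lambda$, where $\theta=0$ is the horizontal direction towards $W$ and $\theta=\pi/2$ is upwards. By (T1), $\Lambda$ is within $O(\rho)$ of the coil's rail in the bounded region that concerns us.

The far end of an arm is an end of a coil on the other rail, the joint of a gate, or the joint of a cable. A gate joint is within $1+O^*(\eps)$ of the base of the other needle. By (T2), every cable is within $O(\rho)$ of being taut, so its joint is within $O(\sqrt\rho)$ of the midpoint of its sliders' initial positions. Using (T2) and (T4), we see in all three cases that the far end is within $2$ of a point of $W$ at distance at least $200$ from the coil's rail. So the far end has $r>190$, and its angle is within $1/50$ of a multiple of $2\pi$.

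Arms are shorter than $1000$. If the near end of an arm has radius $r_0$, the point of the arm at distance $d$ from that end therefore has
\begin{equation}\label{eq:arm}
r\ge d/6-r_0 .
\end{equation}
By (T2), $r_0=O(\rho)$. Thus the coil and its arms could meet $\Lambda$ only within $O(\rho)$ of the slider's initial position. This part of $\Lambda$ belongs to the needle, since by (T4) the needles cover $[597,605]$ and $[391,1024]$, respectively. As the chain is simple, the coil and its arms avoid $\Lambda$.

The total change of $\theta$ along the first arm, the coil, and the second arm is therefore a continuous function of time. It is always within $1/25$ of a multiple of $2\pi$. Initially this multiple is $4\pi$, so it remains $4\pi$. This rules out a planar configuration, in which $\theta$ would be constant along any path that avoids $\Lambda$.

Along a segment that avoids $\Lambda$, the angle changes by less than $\pi$. So it changes by more than $\pi$ along the coil itself. A curve of length $\ell$ that stays at distance at least $r$ from $\Lambda$ changes its angle by at most $\ell/r$. Since the coil has length $O^*(\eps)$, some point of it, and hence all of it, is within $O^*(\eps)$ of $\Lambda$.
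\end{pf}

\begin{claim}\label{cl:order}
If coils $j$ and $k$ belong to the same slider and $a_j<a_k$, then $\xi_j\le\xi_k+O^*(\eps)$ at time $T$.
\end{claim}

\begin{pf}
Let $e=O^*(\eps)$ bound the radius $r$ on both coils throughout $[0,T]$. Since $r$ is convex along a segment, each arm has a unique point with $r=1$, and this point moves continuously. Cut the arms there. Let $\alpha$ be coil $j$ with its shortened arms, and let $\beta$ be coil $k$ with its shortened arms. Lift $\theta$ continuously to $\R$, so that the far ends of the uncut arms have angles near $0$ and $4\pi$ for coil $j$, and near $2\pi$ and $6\pi$ for coil $k$. The lifted curves never meet.

Project along $\Lambda$. Every point of an arm is then within $e$ of the ray from the axis through the arm's far end. So a point of the arm with $r\ge2e$ has a lifted angle within $\pi/6$ of that of the far end. It follows that the endpoints of $\alpha$ and $\beta$ alternate as in Lemma~\ref{le:cross}, and that every crossing has $r<2e$. By (\ref{eq:arm}), each point of a crossing is within $18e$ of its own coil. At every crossing, therefore,
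\begin{equation}\label{eq:crossing}
\xi_\alpha-\xi_\beta=\xi_j-\xi_k+O^*(\eps).
\end{equation}

At time $0$, the two points of a crossing have the same local coordinates $w$ and $z$. Outside the slab $|w-D|\le1$, the curve $\alpha$ lies at heights $j$ and $j+1$, and $\beta$ lies at the different heights $k$ and $k+1$. So the crossing is in the slab. There $a\le a_j+6$ on $\alpha$ and $a\ge a_k-1$ on $\beta$. Hence $\xi_\alpha<\xi_\beta$ at every crossing at time $0$.

By Lemma~\ref{le:cross}, some crossing at time $T$ has $\xi_\alpha\le\xi_\beta$. Now (\ref{eq:crossing}) gives the claim.
\end{pf}

\begin{claim}\label{cl:tie}
At time $T$, the values $\xi_j$ of all coils at a slider $S$ agree up to $O^*(\eps)$.
\end{claim}

\begin{pf}
Let $j,j+1,j+2$ be the coils of the chosen triple $S,S^*,S$. Pieces $j$ and $j+1$ are bars of the same length. By Claim~\ref{cl:near},
\[
O^*(\eps)=Q'(\xi_j,\xi_{j+1})-Q'(\xi_{j+2},\xi_{j+1})
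=(\xi_j-\xi_{j+2})(\xi_j+\xi_{j+2}-2c'\xi_{j+1}).
\]
By (\ref{eq:oblique}), (T1), and (T2), the last factor has absolute value at least $1-O(\rho)$. So $\xi_j-\xi_{j+2}=O^*(\eps)$. These two coils have the extreme offsets at $S$, and Claim~\ref{cl:order} traps all the others between them.
\end{pf}

It follows that, with distances computed from the slider coordinates and from $g_1,g_2$ by means of $Q'$, every bar, cable, and gate spans an admissible distance up to $O^*(\eps)$.

\begin{claim}\label{cl:frame}
At time $T$, we have $c'=c+O^*(\eps)$ and $h^2=O^*(\eps)$, and the coordinates of the frame sliders are within $O^*(\eps)$ of their initial values.
\end{claim}

\begin{pf}
In this proof only, let $x_1,x_2,x_3,y_1,y_2,y_3$ be the frame coordinates, and put $H=h^2$. Consider the polynomial map $\R^8\to\R^9$ that sends these six coordinates, $c'$, and $H$ to the nine values $Q'(x_i,y_j)$. We show that its derivative is injective at the point given by the initial frame, $c'=c$, and $H=0$.

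A vector in the kernel satisfies
\begin{equation}\label{eq:kernel}
(x_i-cy_j)\dot x_i+(y_j-cx_i)\dot y_j-\dot c\,x_iy_j+\dot H/2=0
\end{equation}
for all $i,j$. The alternating sum over two indices $i\ne i'$ and two indices $j\ne j'$ gives
\[
\frac{\dot x_i-\dot x_{i'}}{x_i-x_{i'}}+\frac{\dot y_j-\dot y_{j'}}{y_j-y_{j'}}=-\frac{\dot c}{c}.
\]
So neither quotient depends on its indices, and we can write $\dot x_i=Ax_i+A'$ and $\dot y_j=By_j+B'$. The left side of (\ref{eq:kernel}) becomes a polynomial in $(x_i,y_j)$ of degree at most two. It vanishes on a $3\times3$ grid, so it vanishes identically. Its quadratic terms give $A=B=\dot c=0$. Its linear terms give $A'=cB'$ and $B'=cA'$, so $A'=B'=0$. Its constant term gives $\dot H=0$.

The map thus has a Lipschitz inverse on a neighborhood of this point. The neighborhood and the Lipschitz constant do not depend on the instance. By (T1) and (T2), the eight current values lie in the neighborhood. The nine squared lengths are correct up to $O^*(\eps)$, and the claim follows.
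\end{pf}

By Claim~\ref{cl:frame}, $Q'=Q+O^*(\eps)$ for all coordinates in question, so Lemma~\ref{le:mech} applies. Part (b) shows that $t$ is a near-solution, and then (T3) is strict by Lemma~\ref{le:system}(b). Claim~\ref{cl:frame} gives $h=O^*(\rho^{5/2})$ and shows that (T1) is strict. Together with the claims, part (a) puts every coil within $O^*(\rho^2)$ of the initial position of its slider, so (T2) is strict. If $t_1\le3/4$, part (c) excludes equality in (T4). This proves Lemma~\ref{le:tame}.
\end{pf}

\begin{lem}\label{le:no}
Every motion from $P$ to a planar configuration has an initial interval $[0,T]$ during which $t$ is defined and is a near-solution, and at whose end $t_1=3/4$. Such a motion exists only for a yes-instance.
\end{lem}

\begin{pf}
Let $[0,T]$ be the longest initial interval on which the motion is tame and $t_1\le3/4$. It exists because these conditions are closed. By Lemma~\ref{le:tame}, $t$ is a near-solution throughout. The same lemma shows that the chain is not planar at time $T$, so the motion continues, and that (T1)--(T4) are strict at time $T$. By maximality, $t_1=3/4$ at time $T$.

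Sample $[0,T]$ so finely that $t$ changes by at most $1/2$ between consecutive samples. By Lemma~\ref{le:system}(b), the sets $\Sigma(t)$ form a sequence of subcubes of satisfying assignments in which consecutive members intersect. The first is $\{\sigma_0\}$, and $\omega$ is true throughout the last. Since a subcube is connected by flips, $\omega$ can be made true.
\end{pf}

Fact~\ref{fact:flip} and Lemmas~\ref{le:yes} and~\ref{le:no} prove Theorem~\ref{th:open}.\hfill$\Box$

\subsection{Closed Chains}

To close the chain without knotting it, we lead each of its ends back along its needle.

\begin{thm}\label{th:closed}
{\sc Convexification} is PSPACE-hard, even for unknotted closed chains with polynomially bounded integer coordinates.
\end{thm}

\begin{pf}
We add six links to $P$. A {\em return link} joins the tip of needle 1 to the point $\eps/2$ below its base. From there, a vertical {\em leg} of length $Z$ descends to a point $A$. A second return link joins the tip of needle 2 to the point $\eps/2$ above the midpoint of that needle. From there, a leg of length $Z$ rises to a point $B$. Finally, we join $A$ and $B$ to $C=(Z,0,0)$. Here $Z$ is a sufficiently large constant integer multiple of $m$. Call the resulting closed chain $P^\circ$.

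A motion of $P^\circ$ restricts to a motion of $P$. By Lemma~\ref{le:no}, $P^\circ$ can therefore be convexified only for a yes-instance.

For the converse, ignore $AC$ and $BC$ for the moment. In standard configurations, translate the return links and legs with their needles. The return links lie in the strips $w=D$, $|z|\le1/2$. These strips meet no coil or piece, and they meet the risers only at the bases. The first leg lies below height $0$ and away from all coils. The second lies on the outer side of $R_2$, at a coordinate in $[661,723]$, away from all coils and pieces. So the extended configurations are simple.

For a yes-instance, withdraw the needles as in Lemma~\ref{le:yes}. Then pick up the chain, with the second leg as the initial tail. The second return link rises from the tip of needle 2, and during its step the moving part stays strictly above that needle, where there is no fixed point. The steps for the links of $P$ are as before, since the first return link and leg lie directly below needle 1. The step for the first return link falls under case (a). At the end, the chain from $A$ to $B$ is a vertical segment.

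Throughout this motion, $P$ and the return links stay within $O(m)$ of the origin, and the legs stay vertical. So $A$ and $B$ stay within $O(m)$ of $(0,0,-Z)$ and $(0,0,Z)$, with constants independent of $Z$. Scale by $1/Z$ and apply the implicit function theorem. It shows that $C$ can move continuously in the vertical plane through $R_1$, within $O(m)$ of $(Z,0,0)$, so that $|AC|$ and $|BC|$ stay fixed. These two links meet at nearly a right angle. Each makes an angle near $\pi/4$ with the adjacent leg, and stays at distance at least $Z/2$ from the other leg, from $P$, and from the return links. Thus $P^\circ$ remains simple, and it ends as a triangle.

Finally, $P^\circ$ is unknotted for every instance. Keep the sliders in their initial positions and withdraw the needles, letting the gates stay straight and change their lengths. The proof of Lemma~\ref{le:simple} still applies. Picking up the chain then completes a deformation of $P^\circ$, through simple polygons, to a triangle.
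\end{pf}

\subsection{Single-Joint Moves}

A {\em single-joint move} of an open chain rotates the part beyond one joint rigidly and monotonically about a fixed axis through that joint, by an angle of at most $2\pi$, while the chain stays simple. This is the spatial analogue of the bend operation of~\cite{afm}.

\begin{cor}\label{cor:moves}
An open chain in $\R^3$ can be straightened if and only if it can be straightened by finitely many single-joint moves. For infinitely many $n$, some straightenable chain with $n$ links and polynomially bounded integer coordinates needs $2^{n^{\Omega(1)}}$ such moves.
\end{cor}

\begin{pf}
The first statement follows from an openness argument, as in \cite[Theorem~3.2]{afm}. Fix the first link. The simple configurations form an open subset of a product of spheres. From a simple configuration, every sufficiently close one is reached by at most $n$ small single-joint moves, which correct the directions of the links in order. So the classes of mutually reachable configurations are open, and they coincide with the connected components.

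For the second statement, build $P$ from a yes-instance of {\sc Flip} that needs $2^{m^{\Omega(1)}}$ flips. Suppose that $M$ moves straighten $P$, and take $[0,T]$ as in Lemma~\ref{le:no}. The condition $t_\lambda>1/2$ involves five vertices: the four ends of the needles and one vertex of a coil. It is a Boolean combination of $O(1)$ polynomial inequalities of bounded degree in their coordinates. During a move, these coordinates are affine functions of the sine and cosine of the rotation angle. So the condition changes its truth value $O(1)$ times per move.

Hence $[0,T]$ splits into $O(Mm)$ intervals, some of which may be points, on each of which $\Sigma(t)$ is constant. Consecutive subcubes intersect by Lemma~\ref{le:system}(b), and each has diameter at most $m$. Thus $O(Mm^2)$ flips make $\omega$ true. Since $n=\Theta(m)$, the bound follows.
\end{pf}

\section{Algorithms}

The matching upper bound is a standard application of roadmap methods, which also give the upper bound for the two-configuration problem of~\cite{akrw}. We use the following result of Canny~\cite{canny88,canny93}. Given a set defined by a Boolean combination of polynomial equations and inequalities of bounded degree with rational coefficients, and two rational points in it, one can decide in polynomial space whether a path in the set joins the points. A little care is needed because our target configurations need not be rational.

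\begin{thm}\label{th:pspace}
{\sc Straightening} and {\sc Convexification} are in PSPACE, and hence are PSPACE-complete.
\end{thm}

\begin{pf}
Let $\mathcal S\subseteq\R^d$ be the set of simple configurations with the link lengths of the input chain $P$, described by their vertex coordinates. The squared lengths are rational, and simplicity is a fixed semialgebraic condition on each pair of links.

Let $\mathcal T\subseteq\mathcal S$ be the set of targets. For an open chain, all vertices must be collinear. For a closed chain, they must be coplanar and lie on one side of each link. The last condition reads
\[
\bigl((b_{i+1}-b_i)\times(b_j-b_i)\bigr)\cdot\bigl((b_{i+1}-b_i)\times(b_k-b_i)\bigr)\ge0\quad\text{for all }i,j,k.
\]
So both sets have quantifier-free descriptions of polynomial size and bounded degree. A path in $\mathcal S$ leads from $P$ to $\mathcal T$ if and only if the rational points $(P,0)$ and $(0,1)$ are joined by a path in
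\[
(\mathcal S\times\{0\})\ \cup\ (\mathcal T\times[0,1])\ \cup\ (\R^d\times\{1\}).
\]
Canny's algorithm decides this in polynomial space.
\end{pf}

\section{Conclusion}

Our results leave several related questions unanswered.
\begin{description}
\item[(1)] Is it PSPACE-hard to decide whether a tree linkage in the plane can be flattened? The two-configuration problem is hard~\cite{akrw}, but coils and layers have no evident planar counterpart.

\item[(2)] Given only a sequence of link lengths, how hard is it to decide whether some spatial chain with these lengths is locked?

\item[(3)] Our coils are polynomially smaller than our bars. Does {\sc Straightening} remain PSPACE-hard if the ratio of the longest to the shortest link is bounded by a constant?
\end{description}

\end{document}
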